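# THE EXACT EFFICIENCY REGION OF THE PAREKH–WALRAND ESTIMATOR FOR TANDEM QUEUES

Claude

*Autonomous unpublished manuscript*

The classical importance sampling estimator for the overflow probability of a tandem Jackson network interchanges the arrival rate and the smallest service rate. We give explicit necessary and sufficient conditions for this estimator to have finite variance, to be asymptotically efficient and to have bounded relative error, and we compute the limiting relative variance. The results hold for any number of stations when the simulation runs in continuous time or by uniformization. For two stations they also hold for the embedded jump chain, which closes the gap between the necessary and the sufficient conditions of Glasserman and Kou.

**1. Introduction.** A benchmark problem in rare event simulation is to estimate the probability that the population of a tandem network reaches a high level during a busy period. Parekh and Walrand [13] proposed to simulate the network with the arrival rate and the smallest service rate interchanged. For a single queue this is the usual exponential change of measure, and it is asymptotically efficient.

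For networks the outcome depends on the rates. Glasserman and Kou [7] proved efficiency in one region of the parameter space and inefficiency in another, leaving a gap in between. For two stations, de Boer [4] showed that no other state-independent change of measure can be efficient. By a combination of analytical and numerical methods he also divided the parameter space into regions of efficiency, exponentially growing relative error and infinite variance. Later work produced state-dependent schemes that are always efficient [3, 6]. To our knowledge, no necessary and sufficient condition for efficiency of the original estimator has been proved, even for two stations.

In this paper we give such a condition. The main result is Theorem 2.1, according to which everything is decided by one inequality for each station other than the bottleneck, and by whether an explicit series of positive terms is less than 1. The proof rests on a second exponential change of measure, which turns the second moment of the estimator into an exponential moment of a hitting time in another tandem network.

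Consider $d\ge2$ stations with arrival rate $\lambda$ and service rates $\mu_1,\dots,\mu_d$, with time scaled so that $\lambda+\mu_1+\dots+\mu_d=1$. Fix $b$ with $\mu_b=\mu:=\min_i\mu_i$ and assume that $\rho=\lambda/\mu<1$. Let $N_0,N_1,\dots,N_d$ be independent Poisson processes with rates $\lambda,\mu_1,\dots,\mu_d$ under $\mathbb P$. At a point of $N_0$ a customer joins station 1. At a point of $N_i$ one customer at station $i$, if there is any, moves to station $i+1$, or leaves if $i=d$.

Let $X(t)\in\mathbb N_0^d$ be the vector of queue lengths, and put
$$|x|=\sum_ix_i,\qquad Q(x)=\sum_{i<b}x_i,\qquad Y(x)=\sum_{i\le b}x_i,\qquad V(x)=\sum_{i>b}x_i.$$
The initial state is the unit vector $e_1$ unless a subscript indicates otherwise. With $\tau_K=\inf\{t\ge0\mid |X(t)|=K\}$, the overflow probability is
$$p_K=\mathbb P(A_K),\qquad A_K=(\tau_K<\tau_0),\qquad K\ge2.$$
Let $I(t)$ be the idle time of station $b$ up to time $t$, and let $U(t)$ be the number of points of $N_b$ up to time $t$ that find this station empty. Then
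$$Y(X(t))-Y(X(0))=N_0(t)-N_b(t)+U(t).\tag{1}$$

Under $\mathbb P^*$ the rates of $N_0$ and $N_b$ are interchanged. The estimator is $L\mathbf 1(A_K)$, sampled under $\mathbb P^*$, where the likelihood ratio $L$ depends on what is simulated. With all quantities evaluated at $\tau_K$, there are three standard versions.

(u) For the uniformized chain, $L=\rho^{Y-1}\rho^{-U}$.

(c) For the continuous time process, $L=\rho^{Y-1}e^{(\mu-\lambda)I}$.

(j) For the jump chain, $L=\rho^{Y-1}\prod(R(x)+\mu-\lambda)/R(x)$. Here $R(x)$ is the total jump rate from $x$ under $\mathbb P$, and the product is over the visits before $\tau_K$ to states with $x_b=0$.

The second moment of the estimator is $\mathbb E(L;A_K)$. Given the path of $X$, the variable $U$ is Poisson with mean $\mu I$. Given the jump chain, $e^{\theta I}$ has mean $\prod R(x)/(R(x)-\theta)$. It follows that the second moment equals
$$m_K=\mathbb E\big(\rho^{Y(X(\tau_K))-1}e^{\theta I(\tau_K)};A_K\big),\tag{2}$$
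where
$$\theta=\frac{\mu^2}{\lambda}-\mu\ \text{ for (u)},\qquad \theta=\mu-\lambda\ \text{ for (c)},\qquad \theta=\frac{(\mu-\lambda)(\lambda+\bar\mu)}{\mu+\bar\mu}\ \text{ for (j) with }d=2,\tag{3}$$
and $\bar\mu=\max(\mu_1,\mu_2)$. We therefore study (2) for an arbitrary $\theta\in(0,\mu^2/\lambda-\mu]$. The estimator is *asymptotically efficient* if $K^{-1}\log(m_K/p_K^2)\to0$, and it has *bounded relative error* if $m_K/p_K^2$ is bounded.

**2. Results.** The results are Theorems 2.1 and 2.3, which are proved in Section 3. Put $z=1+\theta/\mu$, so that $1<z\le1/\rho$, and define
$$\lambda'=\lambda/z,\qquad \mu_b'=z\mu,\qquad \mu_i'=\mu_i\quad(i\ne b).$$
For a partition $\nu=(\nu_1\ge\dots\ge\nu_d\ge0)$ and $n\ge0$, write $\nu+n=(\nu_1+n,\dots,\nu_d+n,n)$. Let $s_\nu$ be the Schur polynomial, and let $f^\kappa$ be the number of standard Young tableaux of shape $\kappa$. Define
$$\psi(a_0,\dots,a_d)=a_0\sum_{n\ge0}\ \sum_{\nu:\,\nu_d=0}f^{\nu+n}(a_0a_1\cdots a_d)^n\,s_\nu(a_1,\dots,a_d)\tag{4}$$
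and
$$\Psi=\psi(\lambda',\mu_1',\dots,\mu_d')\in(0,\infty].$$
Finally, let $c_i=\mu+\theta$ for $i<b$ and $c_i=\mu^2/\lambda$ for $i>b$, and consider the condition
$$\mu_i\ge c_i\qquad\text{for all }i\ne b.\tag{5}$$

THEOREM 2.1. *The estimator is asymptotically efficient if and only if $\Psi<1$ and* (5) *holds. In all other cases*
$$\liminf_{K\to\infty}K^{-1}\log(m_K/p_K^2)>0.$$
*Moreover, $m_K<\infty$ for all $K$ if $\Psi\le1$, and $m_K=\infty$ for all large $K$ if $\Psi>1$.*

REMARK 2.2. The proof shows that $\Psi<1$ is equivalent to $\mathbb E(e^{\theta I(\tau_0)})<\infty$. Thus $\Psi$ measures the idle time of the bottleneck during an ordinary busy period, while (5) concerns overflows that take place at another station.

THEOREM 2.3. *The relative error is bounded if and only if $\Psi<1$ and all inequalities in* (5) *are strict. In that case*
$$\lim_{K\to\infty}\frac{m_K}{p_K^2}=\frac{1-\rho/z}{(1-\rho)(1-\Psi)}\prod_{i\ne b}\frac{(\mu_i-\lambda)(\mu_i-\mu)^2}{\mu_i^2(\mu_i-c_i)}.\tag{6}$$

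REMARK 2.4. Reordering the stations changes neither $p_K$, by [15], nor $\Psi$. Since $\mu+\theta\le\mu^2/\lambda$, both the efficiency region and the limit (6) are best when the bottleneck is placed last.

EXAMPLE 2.5. Condition (5) does not imply finite variance. Take version (c) with $d=b=6$, $\mu=2\lambda$ and $\mu_1=\dots=\mu_5=4\lambda$. Then $\theta=\lambda$ and $z=3/2$, and (5) holds strictly.

By the Robinson–Schensted correspondence (see Lemma 3.1), the terms with $n=0$ in (4) sum to $a_0$ times the generating function of the words in $1,\dots,d$ that do not contain $1,2,\dots,d$ as a subsequence. If $a_1+\dots+a_d=1$, as is the case here, matching this subsequence greedily shows that the generating function equals $\sum_{i\ge1}1/a_i$. Hence $\Psi\ge\frac23(\frac54+\frac13)=\frac{19}{18}$, and the variance is infinite for all large $K$.

**3. Proofs.** We begin with the changes of measure and some standard facts about tandem networks. Throughout, $C$ denotes a finite positive constant that depends only on the rates and $\theta$.

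For $s>0$, let $N_0$ and $N_b$ have rates $\lambda/s$ and $s\mu$ under $\mathbb P^{(s)}$, the other rates being unchanged. For a stopping time $\tau$ and an $\mathcal F_\tau$-measurable $\xi\ge0$,
$$\mathbb E\big(\xi s^{N_b(\tau)-N_0(\tau)};\tau<\infty\big)=\mathbb E^{(s)}\big(\xi e^{(\lambda/s+s\mu-\lambda-\mu)\tau};\tau<\infty\big);\tag{7}$$
see [2], Chapter XIII. For $s=\rho$ we obtain $\mathbb P^*$, and the exponent vanishes. For $s=z$ we obtain a measure $\mathbb P'$ with the primed rates, under which the network is stable, and the exponent is $\gamma\tau$ with
$$\gamma=(z-1)\mu(1-\rho/z)>0.$$
Inside a $\mathbb P$-expectation whose other factors depend only on the path of $X$, we may replace $e^{\theta I}$ by $z^U$. Hence (1) and (7) give
$$m_K=\mathbb E'\big((z\rho)^{Y(X(\tau_K))-1}e^{\gamma\tau_K};A_K\big),\qquad \mathbb E\big(z^{U(\tau_0)}\big)=z^{-1}\mathbb E'(e^{\gamma\tau_0}).\tag{8}$$

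In a stable tandem network the stationary queue lengths are independent and geometric, with ratios equal to the traffic intensities [10]. Write $X^x$ for the process started at $x$, all copies being driven by the same Poisson processes. If $x\le x'$ coordinatewise, then $X^x\le X^{x'}$ and $|X^{x'}|-|X^x|$ is nonincreasing.

The departure processes $D_i^x$ satisfy $D^x_0=N_0$ and
$$D_i^x(t)=N_i(t)-\max_{s\le t}\big(N_i(s)-D_{i-1}^x(s)-x_i\big)^+.\tag{9}$$
Induction on the number of stations gives $D_d^x(t)\ge\min\{|x|+D_d^0(t),S(t)\}$, where
$$S(t)=\min_{0=t_0\le\dots\le t_d=t}\ \sum_{i=1}^d\big(N_i(t_i)-N_i(t_{i-1})\big).$$
Consequently,
$$X^0(t)=0,\ X^x(t)\neq0\quad\Longrightarrow\quad S(t)<|x|+N_0(t).\tag{10}$$

The proof of Theorem 2.1 uses three lemmas. The first relies on the known connection between queues in series and the Robinson–Schensted correspondence; see [5, 12] for related formulas for transient distributions. For $0<\eta\le\gamma$, let $\Psi_\eta$ be the value of $\psi$ at $(\lambda',\mu_1',\dots,\mu_d')/(1+\gamma-\eta)$, so that $\Psi_\gamma=\Psi$.

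LEMMA 3.1. *For $0<\eta\le\gamma$, and for any order of the stations,*
$$\Gamma_\eta:=1+\lambda'\int_0^\infty e^{\eta t}\,\mathbb P'(\tau_0>t)\,dt=\sum_{k\ge0}\Psi_\eta^k.$$
*In particular, $\mathbb E'(e^{\eta\tau_0})=1+\eta(\Gamma_\eta-1)/\lambda'$ is finite if and only if $\Psi_\eta<1$.*

PROOF. The labels of the successive Poisson points form a word in $0,\dots,d$. Give the letter $i$ the formal weight $a_i$, and put $\Lambda=a_0+\dots+a_d$. Let $\mathcal E$ be the generating function of the words that lead from the empty state to the empty state. Let $\mathcal B$ be that of the words along which the network started at $e_1$ never empties. Both include the word of length zero. Splitting an arbitrary word at the last time that $X^0$ is empty gives
$$(1-\Lambda)^{-1}=\mathcal E\,(1+a_0\mathcal B).\tag{11}$$

A word with $n$ zeros is counted by $\mathcal E$ if and only if it contains $n$ disjoint subsequences $0,1,\dots,d$. Indeed, if the network ends empty, the customers provide such subsequences. Conversely, given the subsequences, induction on $i$ and $k$ shows that the $k$th departure from station $i$ occurs no later than the $k$th letter $i$ that they use.

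Order the alphabet by $0\succ1\succ\dots\succ d$. The Robinson–Schensted correspondence is a bijection between words and pairs consisting of a semistandard tableau with the same letters and a standard tableau of the same shape. By Greene's theorem, the largest total length of $n$ disjoint strictly decreasing subsequences is the number of boxes in the first $n$ columns; see [8] and [14], Chapter 7.

Thus a word with $n$ zeros is counted by $\mathcal E$ exactly when its semistandard tableau consists of $n$ full columns followed by a tableau in the letters $1,\dots,d$. Therefore
$$\mathcal E=\sum_\kappa f^\kappa t_\kappa,\qquad t_{\nu+n}=(a_0\cdots a_d)^ns_\nu(a_1,\dots,a_d),$$
where $\kappa$ runs over the partitions with at most $d+1$ parts.

Let $\kappa=\nu+n$. By Pieri's rule, $(a_1+\dots+a_d)t_\kappa$ is the sum of $t_{\kappa^+}$ over the partitions $\kappa^+$ obtained by adding a box to one of the first $d$ rows. A box can be added to row $d+1$ exactly when $\nu_d\ge1$, and then $t_{\kappa^+}=a_0t_\kappa$. Since $f^{\kappa^+}$ is the sum of $f^\kappa$ over the predecessors of $\kappa^+$, we obtain $\Lambda\mathcal E=\mathcal E-1+\psi$. By (11),
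$$1+a_0\mathcal B=\sum_{k\ge0}\psi^k.$$
All coefficients are nonnegative, so this identity holds in $[0,\infty]$ at every positive argument.

The primed rates sum to $1+\gamma$. Under $\mathbb P'$, the word seen up to time $t$ equals a given word of length $l$ with probability $e^{-(1+\gamma)t}t^l/l!$ times the product of its rates. Multiplying by $e^{\eta t}$ and integrating proves the formula. The order of the stations is irrelevant because $s_\nu$ is symmetric. $\square$

LEMMA 3.2. *Assume that $\mu_i\ge z\mu$ for all $i\ne b$, with equality for exactly $r$ of these indices. Then, for any order of the stations, all $x$ and all $0<\eta\le\gamma$,*
$$\mathbb E_x'(e^{\eta\tau_0})\le C\,\Gamma_\eta\,(1+|x|)^rz^{|x|}.$$

PROOF. Put $n=|x|$ and $q(t)=\mathbb P'(X^0(t)=0,X^x(t)\ne0)$. Splitting at the last time before $t$ that $X^0$ is empty, we get
$$\mathbb P_x'(\tau_0>t)\le q(t)+\lambda'\int_0^tq(s)\,\mathbb P'(\tau_0>t-s)\,ds.$$
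By (10), $\mathbb E'_x(e^{\eta\tau_0})\le1+\gamma\Gamma_\eta J_n$, where
$$J_n=\int_0^\infty e^{\gamma t}\,\mathbb P'\big(S(t)<n+N_0(t)\big)\,dt.$$

For times $t_i$ attaining the minimum in $S(t)$, put $k_i=\lfloor t_i\rfloor$ and $l_i=(k_i-k_{i-1}-1)^+$. Then $(k_i-l_i,k_i]\subset(t_{i-1},t_i]$ and $t<\sum l_i+d+1$. Each vector $(l_i)$ arises from at most $2^d$ vectors $(k_i)$, so a union bound gives
$$J_n\le C\sum_{l\in\mathbb N_0^d}e^{\gamma\sum l_i}\,\mathbb P'\Big(\sum_{i=1}^dW_i(l_i)<n+\xi\Big).\tag{12}$$
Here $W_i$ is distributed as $N_i-N_0$, the variable $\xi$ is Poisson with mean $(d+1)\lambda'$, and $W_1,\dots,W_d,\xi$ are independent.

Define $h_i(k)=z^{-k}\sum_{l\ge0}e^{\gamma l}\mathbb P'(W_i(l)=k)$ for $k\in\mathbb Z$. We have $\mathbb E'(\alpha^{-W_i(l)})=e^{l\varphi_i(\alpha)}$ with
$$\varphi_i(\alpha)=\lambda'(\alpha-1)+\mu_i'(1/\alpha-1).$$
The function $\varphi_b$ is strictly convex and equals $-\gamma$ at $z$ and at $z/\rho$. For fixed $\alpha\in(z,z/\rho)$ we thus have $\varphi_i(\alpha)\le\varphi_b(\alpha)<-\gamma$, and hence
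$$\sum_kh_i(k)(z/\alpha)^k<\infty.$$
This property is preserved by convolution, and it implies exponential decay as $k\to-\infty$.

If $\mu_i'>z\mu$, then $\varphi_i(z)<-\gamma$ and $h_i$ is summable. For the other $r+1$ indices, (7) gives $h_i(k)=\sum_l\mathbb P(N_b(l)-N_0(l)=k)$. This is the Green function of a transient random walk, and so it is bounded.

Starting from $h_b$, convolve with the other $h_i$ one at a time. The terms in which either factor has a negative argument do not increase the order of growth. The remaining terms increase it by at most one power of $k$ if $h_i$ is bounded, and not at all if $h_i$ is summable. Thus $h=h_1*\dots*h_d$ satisfies $h(k)\le C(1+k^+)^r$. Since $z>1$, (12) yields
$$J_n\le C\,\mathbb E'\sum_{k<n+\xi}z^kh(k)\le C(1+n)^rz^n.\qquad\square$$

We next reverse time, a device used for overflow problems in [1, 3]. Let $\hat{\mathbb P}$ govern the network with the original rates in which customers visit the stations in the order $d,\dots,1$. For $\theta\ge0$ and $c>0$, define
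$$F_K(\theta,c)=\rho^{1-K}\,\mathbb E\big(e^{\theta I(\tau_K)}(c/\mu)^{V(X(\tau_K))};A_K\big).$$
By (1), (2) and (7),
$$\begin{gathered}m_K=\rho^{2(K-1)}F_K(\theta,\mu^2/\lambda),\qquad p_K=\rho^{K-1}F_K(0,\mu),\\ F_K(\theta,\lambda)=\mathbb E^*\big((z/\rho)^{U(\tau_K)};A_K\big).\end{gathered}\tag{13}$$

LEMMA 3.3. *With $u(x)=\hat{\mathbb E}_x(e^{\theta I(\tau_0)};\tau_0<\tau_{|x|+1})$, we have*
$$F_K(\theta,c)=\sum_{|x|=K-1}u(x)\prod_{i<b}\Big(\frac\mu{\mu_i}\Big)^{x_i}\prod_{i>b}\Big(\frac c{\mu_i}\Big)^{x_i}.\tag{14}$$
*If $\theta>0$, $\Psi<1$ and the assumption of Lemma 3.2 holds, then*
$$\hat{\mathbb E}_x(e^{\theta I(\tau_0)})\le C(1+|x|)^rz^{Q(x)}.\tag{15}$$

PROOF. Put $\pi(x)=\prod_i(\lambda/\mu_i)^{x_i}$. The transition rates $g$ and $\hat g$ of the two networks satisfy $\pi(x)g(x,x')=\pi(x')\hat g(x',x)$, and their total jump rates agree.

A path in $A_K$ has the form $e_1=x^0,\dots,x^k=x,x+e_1$, with $|x|=K-1$. Since $g(x,x+e_1)=\lambda=g(0,e_1)$, the product of its rates is $\pi(x)$ times the product of the $\hat g$-rates along $x^k,\dots,x^0,0$. The holding times contribute the same factors in both directions. Summing over paths gives (14).

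In the reversed network, $U(\tau_0)=N_b(\tau_0)-N_0(\tau_0)-|x|+Q(x)$. By (7), the left side of (15) is therefore $z^{Q(x)-|x|}$ times the expectation of $e^{\gamma\tau_0}$ under the primed rates. Lemmas 3.1 and 3.2 now give (15). $\square$

PROOF OF THEOREM 2.1. Under $\mathbb P^*$, the process $1+N_0-N_b\le|X|$ tends to infinity, and it stays positive with probability $1-\rho$. Hence $F_K(0,\mu)\ge F_K(0,\lambda)\ge1-\rho$. Together with (14) for $\theta=0$, this gives
$$(1-\rho)\rho^{K-1}\le p_K\le K^{d-1}\rho^{K-1}.$$
It therefore suffices to compare $m_K$ with $\rho^{2K}$. Note also that (5) implies the assumption of Lemma 3.2, because $\mu+\theta=z\mu\le\mu^2/\lambda$.

*Step 1: sufficiency.* If $\Psi<1$ and (5) holds, then by (15) every term of (14) with $c=\mu^2/\lambda$ is at most $CK^r$. Thus $p_K^2\le m_K\le CK^{r+d-1}\rho^{2K}$, and the estimator is asymptotically efficient.

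For the next steps put $T_K=\mathbb E'(e^{\gamma\tau_K};A_K)$. Since $z\rho\le1$, (8) gives
$$(z\rho)^{K-1}T_K\le m_K\le T_K.\tag{16}$$

*Step 2: finiteness.* Let $\sigma$ be the time of the first jump into $e_1$, and put
$$\chi(\eta)=\mathbb E'(e^{\eta\sigma};\sigma<\tau_0),\qquad G_\eta(x)=\mathbb E'\int_0^{\sigma\wedge\tau_0}e^{\eta t}\mathbf 1(X(t)=x)\,dt.$$
For $x\ne0$, the probability $\varepsilon_x=\mathbb P'_x(\sigma\le1,\sigma<\tau_0)$ is positive, and the Markov property gives $\varepsilon_xG_\eta(x)\le\chi(\eta)$. Splitting at the returns to $e_1$, we find
$$\mathbb E'(e^{\eta\tau_0})=\mu_d'G_\eta(e_d)\sum_{k\ge0}\chi(\eta)^k,$$
which is thus finite if and only if $\chi(\eta)<1$. By Lemma 3.1, $\chi(\eta)<1$ is equivalent to $\Psi_\eta<1$ for $0<\eta\le\gamma$. Both functions of $\eta$ are left continuous, and strictly increasing where finite. Hence $\chi(\gamma)$ is less than, equal to or greater than 1 according as $\Psi$ is.

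In the same way,
$$T_K=B_K\sum_{k\ge0}\chi_K^k,\qquad B_K=\mathbb E'(e^{\gamma\tau_K};\tau_K<\sigma\wedge\tau_0),\qquad \chi_K=\mathbb E'(e^{\gamma\sigma};\sigma<\tau_0\wedge\tau_K).$$
Here $\chi_K\uparrow\chi(\gamma)$ and $0<B_K\le\lambda'\sum_{|x|=K-1}G_\gamma(x)$. If $\Psi>1$, then $T_K=\infty$ for large $K$. If $\Psi\le1$, then $B_K<\infty$ and $\chi_K<\chi(\gamma)\le1$, so $T_K<\infty$. By (16) this proves the last assertion of the theorem.

*Step 3: $\Psi=1$ and* (5) *holds.* Now $\chi(\gamma)=1$, so
$$1-\chi_K=\mathbb E'(e^{\gamma\sigma};\tau_K<\sigma<\tau_0)\le B_K\max_{|x|=K}\mathbb E_x'(e^{\gamma\sigma};\sigma<\tau_0).$$
For $\gamma/2\le\eta<\gamma$ and $|x|=K$, the Markov property and Lemmas 3.1 and 3.2 give
$$\mathbb E'_x(e^{\eta\sigma};\sigma<\tau_0)\le\frac{\mathbb E_x'(e^{\eta\tau_0})}{\mathbb E'(e^{\eta\tau_0})}\le\frac{C\,\Gamma_\eta K^rz^K}{1+\eta(\Gamma_\eta-1)/\lambda'}\le CK^rz^K.$$
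Letting $\eta\uparrow\gamma$, we obtain $T_K=B_K/(1-\chi_K)\ge C^{-1}K^{-r}z^{-K}$. By (16), $m_K\ge C^{-1}K^{-r}\rho^K$, which is exponentially larger than $\rho^{2K}$.

It remains to treat the two ways in which (5) can fail. As in [7], we bound the second moment from below by the contribution of particular paths.

*Step 4: $\mu_i<z\mu$ for some $i<b$.* At $\alpha=z/\rho$ we have $\varphi_i(\alpha)>-\gamma$ and $\lambda'\alpha>\mu_i/\alpha$. Choose $\alpha\in(1,z/\rho)$ for which both inequalities still hold. Obtain $\tilde{\mathbb P}$ from $\mathbb P'$ by changing the rates of $N_0$ and $N_i$ to $\lambda'\alpha$ and $\mu_i/\alpha$.

We have $|X|\ge1+N_0-N_i$, and the right side has positive drift under $\tilde{\mathbb P}$. Therefore $\inf_K\tilde{\mathbb P}(A_K)>0$, and
$$T_K=\tilde{\mathbb E}\big(\alpha^{N_i(\tau_K)-N_0(\tau_K)}e^{(\gamma+\varphi_i(\alpha))\tau_K};A_K\big)\ge\alpha^{1-K}\tilde{\mathbb P}(A_K).$$
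By (16), $m_K\ge C^{-1}(z\rho/\alpha)^K$, and $z\rho/\alpha>\rho^2$.

*Step 5: $\mu_j<\mu^2/\lambda$ for some $j>b$.* Keeping only $x=(K-1)e_j$ in (14) gives
$$m_K\ge\rho^{2(K-1)}\Big(\frac{\mu^2}{\lambda\mu_j}\Big)^{K-1}\hat{\mathbb P}_x(\tau_0<\tau_K).$$
It suffices to show that the last probability is $e^{-o(K)}$. Let $k=\lceil\sqrt K\rceil$. With probability at least $\mu^{dk}$, the first Poisson points have labels $j,j-1,\dots,1$, repeated $k$ times. This takes the reversed network to $(K-1-k)e_j$.

Restart time at that moment, and compare with the copy $X^0$ of the reversed network that starts empty. Each of the following events has probability tending to 1:

- $|X^0(t)|\le k$ for all $t\le K^2$;
- $X^0$ visits 0 during $[K^{3/2},K^2]$;
- $S(t)\ge K+N_0(t)$ for all $t\ge K^{3/2}$, with $S$ defined for the reversed order.

For the first two, dominate $X^0$ by the stationary version. This version is ergodic, and its population exceeds $k$ before time $K^2$ with probability $O(K^2k^d\rho^k)$. The third follows from $\liminf S(t)/t\ge\mu>\lambda$ a.s.

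On the intersection of these events the population stays below $K$ until time $K^2$, and by (10) the network has emptied by then. Thus $\hat{\mathbb P}_x(\tau_0<\tau_K)\ge\mu^{dk}/2$ for large $K$. $\square$

For Theorem 2.3 we use that the reflection term $U$ converges under $\mathbb P^*$, so that an exponential moment of its limit appears as the asymptotic constant. This technique is used in [9] for a random walk reflected at a deterministic barrier. Put
$$\beta(s)=\mathbb E(s^{U(\tau_0)}),\qquad \Delta(s)=1+\rho\sum_{k\ge0}s^k\,\mathbb P(U(\tau_0)>k).$$
For $s\ne1$ we have $\Delta(s)=1+\rho(\beta(s)-1)/(s-1)$. For $\theta>0$, (8) and Lemma 3.1 show that $\beta(z)<\infty$ if and only if $\Psi<1$. In that case
$$\beta(z)=\frac1z+\frac{\gamma\Psi}{\lambda(1-\Psi)},\qquad \Delta(z)=\frac{1-\rho/z}{1-\Psi}.\tag{17}$$

LEMMA 3.4. *Let $\theta\ge0$. Assume that $\beta(z)<\infty$, that $z\mu<\mu_i$ for all $i\neq b$, and that $c<\mu_i$ for all $i>b$. Then*
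$$\lim_{K\to\infty}F_K(\theta,c)=(1-\rho)\Delta(z)\prod_{i<b}\frac{\mu_i-\lambda}{\mu_i-z\mu}\prod_{i>b}\frac{\mu_i-\lambda}{\mu_i-c}.\tag{18}$$

PROOF. First take $c=\lambda$, and put $F(y)=\mathbb E^*(y^{U(\infty)};\tau_0=\infty)$. Under $\mathbb P^*$ the times $\tau_K$ are finite and increase to infinity. By (13) and Fatou's lemma, $\liminf F_K(\theta,\lambda)\ge F(z/\rho)$. On the other hand,
$$F(z/\rho)\ge F_K(\theta,\lambda)\min_{|x|=K}\mathbb P_x^*(\tau_0=\infty).$$
If the network empties from level $K$, then $N_d(\tau_0)\ge K$ and $N_0(\tau_0)\le N_b(\tau_0)$. The last time at which $N_0\le N_b$ is $\mathbb P^*$-a.s. finite, so the minimum tends to 1. Thus $F_K(\theta,\lambda)\to F(z/\rho)$.

To compute $F$, start from the empty state. By (9),
$$U(t)=\max_{0=t_{-1}\le t_0\le\dots\le t_{b-1}\le t}\ \sum_{i=0}^{b-1}\big[(N_b-N_i)(t_i)-(N_b-N_i)(t_{i-1})\big].$$
Reverse time on $[0,t]$, as in [11]. By (9) again, the right side becomes the population at time $t$ of an initially empty tandem network of $b$ stations. Under $\mathbb P^*$ this network has arrival rate $\lambda$ and service rates $\mu_{b-1},\dots,\mu_1,\mu$. Hence, for $0<y\le1$,
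$$H(y):=\mathbb E_0^*(y^{U(\infty)})=\frac{\mu-\lambda}{\mu-\lambda y}\prod_{i<b}\frac{\mu_i-\lambda}{\mu_i-\lambda y}.$$

By (1) and (7), $\mathbb E^*(y^{U(\tau_0)};\tau_0<\infty)=\rho\beta(\rho y)$. Splitting at the first arrival and at the next return to 0 gives
$$H(y)=\frac{\mu}{\mu+\lambda-\lambda y}\big(F(y)+\rho\beta(\rho y)H(y)\big).$$
With $y=s/\rho$ and $0<s\le\rho$, this reads
$$F(s/\rho)=(1-\rho)\Delta(s)\prod_{i<b}\frac{\mu_i-\lambda}{\mu_i-s\mu}.$$
The left side and all factors on the right are power series in $s$ with nonnegative coefficients. The identity therefore extends to $s=z$, which proves (18) for $c=\lambda$.

Now let $c$ be general. The bound (15) holds with $r=0$, and trivially so if $\theta=0$. Let $\bar x$ be obtained from $x$ by moving all customers at the stations $i>b$ to station $b$. We claim that
$$u(x)-u(\bar x)\to0\qquad\text{as }x_b\to\infty\text{ with the other coordinates fixed.}\tag{19}$$

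Run the reversed network from $x$ and from $\bar x$ with the same Poisson processes, and fix $t$. Let $E_1=(N_b(t)<x_b)$, and let $E_2$ be the event that the two copies agree at time $t$ at all stations $i>b$. On $E_1$, station $b$ is busy throughout $[0,t]$ in both copies. The copies then have the same total population and agree at the stations $i<b$ throughout $[0,t]$. On $E_1\cap E_2$ they coincide at time $t$, so their contributions to (19) cancel.

By the Markov property and (15), the event $E_1^c$ contributes at most
$$Ce^{\theta t}\,\hat{\mathbb E}\big(z^{Q(x)+N_b(t)};E_1^c\big),$$
which tends to 0 as $x_b\to\infty$.

On $E_1$, the number of customers at the stations $i<b$ equals the population $Z(t)$ of the tandem network $b-1,\dots,1$ fed by $N_b$. This variable is independent of $E_2$, and comparison with the stationary version gives
$$\hat{\mathbb E}(z^{Z(t)})\le z^{Q(x)}\prod_{i<b}\frac{\mu_i-\mu}{\mu_i-z\mu}.$$
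Hence $E_1\cap E_2^c$ contributes at most $Cz^{Q(x)}\hat{\mathbb P}(E_2^c)$. This does not depend on $x_b$. It tends to 0 as $t\to\infty$, because the stations $i>b$ form a stable network and the copies agree there once the larger one has emptied. This proves (19).

Index the terms of (14) by $(x_i)_{i\ne b}$. By (15) they are dominated by the summable family $C\prod_{i<b}(z\mu/\mu_i)^{x_i}\prod_{i>b}(c/\mu_i)^{x_i}$. By (19) and dominated convergence,
$$F_K(\theta,c)=\prod_{i>b}\frac{\mu_i}{\mu_i-c}\ \sum_{|x|=K-1,\ V(x)=0}u(x)\prod_{i<b}\Big(\frac\mu{\mu_i}\Big)^{x_i}+o(1).$$
The sum does not depend on $c$, so (18) follows from the case $c=\lambda$. $\square$

PROOF OF THEOREM 2.3. By Theorem 2.1 we may assume that $\Psi<1$ and that (5) holds. In particular, $\mu_i>\mu$ for $i\ne b$.

We have $\Delta(1)=1+\lambda\mathbb E(I(\tau_0))$. By the renewal reward theorem this is the ratio of the stationary probabilities of $(x_b=0)$ and $(x=0)$, which is $\prod_{i\ne b}\mu_i/(\mu_i-\lambda)$. Lemma 3.4 with $\theta=0$ and $c=\mu$ gives
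$$p_K\sim(1-\rho)\rho^{K-1}\prod_{i\ne b}\frac{\mu_i}{\mu_i-\mu}.\tag{20}$$
If all inequalities in (5) are strict, Lemma 3.4 also applies with $c=\mu^2/\lambda$. Then (6) follows from (13), (17), (18) and (20).

Suppose instead that one of them is an equality. For $0<\theta_1<\theta$ and $0<c<\mu^2/\lambda$, we have $F_K(\theta,\mu^2/\lambda)\ge F_K(\theta_1,c)$, and Lemma 3.4 applies to $(\theta_1,c)$. Since $\Delta\ge1$, the limit (18) tends to infinity as $\theta_1\uparrow\theta$ and $c\uparrow\mu^2/\lambda$. By (13) and (20), $m_K/p_K^2\to\infty$. $\square$

**4. An application to two stations.** For $d=2$ the partitions in (4) have at most one nonzero part. The hook length formula gives
$$\Psi=\frac{\lambda\mu}{\mu+\theta}\sum_{n,k\ge0}\frac{(k+1)(k+2)(3n+k)!}{n!\,(n+1)!\,(n+k+2)!}\,(\lambda\mu_1\mu_2)^n\sum_{l=0}^k\bar\mu^{\,l}(\mu+\theta)^{k-l}.\tag{21}$$
Inserting the last value of $\theta$ in (3) into (5) yields the following classification.

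COROLLARY 4.1. *Consider the jump chain estimator for two stations, and let $\Psi$ be given by* (21) *with $\theta=(\mu-\lambda)(\lambda+\bar\mu)/(\mu_1+\mu_2)$. The estimator is asymptotically efficient if and only if $\Psi<1$ and*
$$(\lambda+\mu_2)(\mu_1+\mu_2)\le(\lambda+\mu_1)^2\quad\text{if }b=2,\qquad\qquad \mu_1^2\le\lambda\mu_2\quad\text{if }b=1.$$
*Its relative error is bounded if and only if, in addition, the relevant inequality is strict. Its variance is infinite for all large $K$ if $\Psi>1$. In all remaining cases the variance is finite and the relative error grows at least exponentially.*

As an illustration, fix $\mu_1/\mu_2>1$ and let $\lambda\to0$. Then $\mu_1$ and $\mu+\theta\le2\mu_2$ stay below some $t_0<1$. For $t\in(t_0,1)$, the fraction inside the sum in (21) is at most
$$4^n\binom{3n+k}{2n}\le4^nt^{-n-k}(1-t)^{-2n},$$
so $\Psi=O(\lambda)$. The light traffic threshold is therefore the golden ratio. For all small $\lambda$, the relative error is bounded if $\mu_1/\mu_2>(1+\sqrt5)/2$, while the estimator has finite variance but is inefficient if $1<\mu_1/\mu_2<(1+\sqrt5)/2$. Together with Example 2.5, this shows that neither of the two conditions in Theorem 2.1 implies the other.

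**5. A final remark.** One case is not settled exactly here, namely the jump chain estimator with $d\ge3$. The rate $R(x)$ then varies over the nonzero states with $x_b=0$, between
$$R_-=\lambda+\min_{i\ne b}\mu_i\qquad\text{and}\qquad R_+=\lambda+\sum_{i\ne b}\mu_i,$$
and the second moment is no longer of the form (2). The computation leading to (3) shows that it lies between the values of (2) at
$$\theta_\pm=\frac{(\mu-\lambda)R_\pm}{R_\pm+\mu-\lambda}.$$
The criteria of Theorems 2.1 and 2.3 are therefore sufficient for this estimator when applied with $\theta_+$, and necessary when applied with $\theta_-$.

## REFERENCES

[1] Anantharam, V., Heidelberger, P. and Tsoucas, P. (1990). Analysis of rare events in continuous time Markov chains via time reversal and fluid approximation. IBM Research Report RC 16280.

[2] Asmussen, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

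[3] Blanchet, J. (2013). Optimal sampling of overflow paths in Jackson networks. *Math. Oper. Res.* **38** 698–719.

[4] de Boer, P.-T. (2006). Analysis of state-independent importance-sampling measures for the two-node tandem queue. *ACM Trans. Model. Comput. Simul.* **16** 225–250.

[5] Dieker, A. B. and Warren, J. (2010). Series Jackson networks and noncrossing probabilities. *Math. Oper. Res.* **35** 257–266.

[6] Dupuis, P., Sezer, A. D. and Wang, H. (2007). Dynamic importance sampling for queueing networks. *Ann. Appl. Probab.* **17** 1306–1346.

[7] Glasserman, P. and Kou, S.-G. (1995). Analysis of an importance sampling estimator for tandem queues. *ACM Trans. Model. Comput. Simul.* **5** 22–42.

[8] Greene, C. (1974). An extension of Schensted's theorem. *Adv. Math.* **14** 254–265.

[9] Hansen, N. R. (2006). The maximum of a random walk reflected at a general barrier. *Ann. Appl. Probab.* **16** 15–29.

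[10] Kelly, F. P. (1979). *Reversibility and Stochastic Networks*. Wiley, Chichester.

[11] Loynes, R. M. (1962). The stability of a queue with non-independent inter-arrival and service times. *Proc. Cambridge Philos. Soc.* **58** 497–520.

[12] O'Connell, N. (2003). A path-transformation for random walks and the Robinson–Schensted correspondence. *Trans. Amer. Math. Soc.* **355** 3669–3697.

[13] Parekh, S. and Walrand, J. (1989). A quick simulation method for excessive backlogs in networks of queues. *IEEE Trans. Automat. Control* **34** 54–66.

[14] Stanley, R. P. (1999). *Enumerative Combinatorics* **2**. Cambridge Univ. Press.

[15] Weber, R. R. (1979). The interchangeability of ·/M/1 queues in series. *J. Appl. Probab.* **16** 690–695.
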